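\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}(K)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title[The BPB property for numerical radius in $C(K)$]{A short proof of the Bishop-Phelps-Bollob\'as property for numerical radius in $C(K)$ for metrizable $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Guirao and Rodr\'iguez proved that the real space $C(K)$ has the Bishop-Phelps-Bollob\'as property for numerical radius if $K$ admits local compensation, and that all metric compacta satisfy this condition. We give short elementary proofs of both results. The argument yields the modulus $\eps^3/4$, which is optimal as soon as $K$ has three points.
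\end{abstract}

\maketitle

\section{Introduction}

The Bishop-Phelps-Bollob\'as (BPB) property for numerical radius is due to Guirao and Kozhushkina~\cite{GK}. It requires that an operator, together with a point and a functional at which it almost attains its numerical radius, can be perturbed slightly so that the numerical radius is attained. For $C(K)$ with $K$ metrizable, the density of the numerical radius attaining operators goes back to Cardassi~\cite{Car}. Avil\'es, Guirao and Rodr\'iguez~\cite{AGR} showed that these spaces have the BPB property for numerical radius in the real case, with modulus $(\eps/6)^4$. Later, the version for compact operators was obtained for all~$K$ in~\cite{GMMR}. Kim, Lee, Mart\'in and Rold\'an~\cite{KLMR} have recently settled the case of real~$\ell_\infty$; they list the case of general~$K$ as open and refer to~\cite{AGR} for metric compacta. We know of no other proof of the metrizable case. The BPB property for the operator norm holds for all pairs of $C(K)$ spaces, real~\cite{ABC} or complex~\cite{DR}, but it gives no control on the functional.

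The proof in~\cite{AGR} has two halves, linked by the notion of \emph{compensation} of a measure. We keep that notion and that division, and we replace the argument for each half. No result of~\cite{AGR} is used.

In Section~\ref{section2} we show that local compensation implies the BPB property for numerical radius (Theorem~\ref{theo:main}). The original proof treats separately the regions where the given function~$f$ is near $1$ and near~$-1$, builds a parametric Bishop-Phelps-Bollob\'as theorem, and applies it to both the functional and the operator. Here we write $f$ as a convex combination $(1-\eps)f_0+\eps w$, where $w$ vanishes outside $\{|f_0|=1\}$. Then the functional is corrected by restricting it to a closed set, and the operator by a single compensation. The resulting modulus is the best possible (Proposition~\ref{pro:sharp}).

In Section~\ref{section3} we construct a compensation function on any compact metric space (Theorem~\ref{theo:metric}). In~\cite{AGR} this is done first for the Cantor set, by cancelling masses from the leaves of each finite dyadic tree towards its root, and the result is transferred to other compacta by Pe{\l}czy\'nski's theorem on regular averaging operators. We start at the root and distribute the total mass greedily. Consistency and continuity are then immediate, and no transfer is needed.

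In Section~\ref{section4} we observe that the proof of Theorem~\ref{theo:main} also covers extremally disconnected compacta. The non-metrizable examples in~\cite[Section~4]{AGR} are not revisited.

Some of our devices are standard. Perturbing $t\mapsto T^*(\delta_t)$ by means of a cutoff function is the method of Johnson and Wolfe~\cite{JW}, also followed in~\cite{AGR}. Our use of Markov's inequality is the integral form of~\cite[Lemma~3.3]{AAGM}. Products of partitions of unity are familiar from proofs of Milutin's lemma, cf.~\cite{Dit}. Weak$^*$-continuous corrections of measures on metric compacta were studied earlier by Benyamini; see~\cite{KL} for references and for their application to the BPB property for the norm.

\subsection*{Terminology}

Banach spaces are real, and compact spaces are Hausdorff and non-empty. The closed unit ball and the unit sphere of~$X$ are $B_X$ and~$S_X$, and $\mathfrak{L}(X)$ is the space of bounded operators on~$X$. For $x\in B_X$ and $T\in\mathfrak{L}(X)$ we put
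\begin{gather*}
\pi_2(x)=\{x^*\in B_{X^*}\colon x^*(x)=1\},\qquad
\Pi(X)=\{(x,x^*)\colon x\in S_X,\ x^*\in\pi_2(x)\},\\
\nu(T)=\sup\{|\la x^*,Tx\ra|\colon (x,x^*)\in\Pi(X)\}.
\end{gather*}

\begin{defi}\label{defi:BPB}
A Banach space $X$ has the \emph{BPB property for numerical radius} with \emph{modulus} $\delta\colon(0,1)\to(0,1)$ if the following holds. Whenever $0<\eps<1$, $T\in\mathfrak{L}(X)$ and $(x,x^*)\in\Pi(X)$ satisfy $\nu(T)=1$ and $\la x^*,Tx\ra\geq1-\delta(\eps)$, there are $T_0\in\mathfrak{L}(X)$ and $(x_0,x_0^*)\in\Pi(X)$ with
$$
\nu(T_0)=\la x_0^*,T_0x_0\ra=1
\quad\text{and}\quad
\max\{\nu(T-T_0),\|x-x_0\|,\|x^*-x_0^*\|\}\leq\eps.
$$
\end{defi}

Let $K$ be a compact space. As in~\cite{AGR}, we use the classical equality $\nu(T)=\|T\|$ for all $T\in\mathfrak{L}(C(K))$, see~\cite{DMPW}. We identify $C(K)^*$ with the space $\M$ of regular signed Borel measures, and $\omega^*$ denotes its weak$^*$ topology. Writing $\delta_t$ for the Dirac measure at~$t$, we have $\|T\|=\sup_{t\in K}\|T^*(\delta_t)\|$. The variation and the positive part of $\lambda\in\M$ are $|\lambda|$ and~$\lambda^+$, and $h\lambda$ is the measure with density~$h$ with respect to~$\lambda$. For $h\in B_{C(K)}$ and $\lambda\in\pi_2(h)$ we have
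\begin{equation}\label{eq:polar}
\|\lambda\|=1,\qquad \lambda=h|\lambda|,\qquad |h|=1\quad|\lambda|\text{-a.e.}
\end{equation}
Indeed, if $\lambda=\theta|\lambda|$ with $|\theta|=1$, then $\int h\theta\,{\rm d}|\lambda|=1$ forces $h\theta=1$ $|\lambda|$-a.e.

\section{From local compensation to the BPB property}\label{section2}

In this section $K$ is an arbitrary compact space. We recall the notions of \cite[Definition~2.1]{AGR}.

\begin{defi}\label{defi:compensation}
A \emph{compensation} of $\lambda\in\M$ is a measure $\eta\in\M$ such that
$$
0\leq\eta\leq\lambda^+\quad\text{and}\quad\eta(K)=\max\{\lambda(K),0\}.
$$
The space $K$ admits \emph{local compensation} if for every $\omega^*$-continuous $F\colon K\to B_{\M}$ there is an $\omega^*$-continuous $G\colon K\to B_{\M}$ such that each $G(t)$ is a compensation of~$F(t)$.
\end{defi}

The next result is \cite[Theorem~2.2]{AGR} with a better modulus.

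\begin{theo}\label{theo:main}
Suppose that $K$ admits local compensation. Then $C(K)$ has the BPB property for numerical radius with modulus $\delta(\eps)=\eps^3/4$.
\end{theo}

The proof uses one lemma, which turns a compensation into a norming functional.

\begin{lem}\label{lem:norming}
Let $f_0,w\in B_{C(K)}$ satisfy $f_0w=|w|$, and let $\mu\in\pi_2(f_0)$. If $\lambda\in B_{\M}$ and $\eta$ is a compensation of~$w\lambda$, then $\rho:=f_0\eta+(1-\eta(K))\mu$ satisfies
$$
\rho\in\pi_2(f_0)\quad\text{and}\quad\|\rho-\lambda\|\leq2(1-\lambda(w)).
$$
\end{lem}

\begin{proof}
Put $a:=\eta(K)=\max\{\lambda(w),0\}\leq1$. Since $0\leq\eta\leq(w\lambda)^+$, we have $\eta=\theta w\lambda$ for some Borel function $\theta\colon K\to[0,1]$. As $|f_0|=1$ on $\{w\neq0\}$, it follows that $\la f_0\eta,f_0\ra=\|f_0\eta\|=a$. Hence $\rho\in\pi_2(f_0)$. Moreover, $f_0\eta=\theta|w|\lambda$ with $0\leq\theta|w|\leq1$, so
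$$
\|\lambda-f_0\eta\|=\|\lambda\|-\|f_0\eta\|\leq1-a.
$$
Therefore $\|\rho-\lambda\|\leq2(1-a)\leq2(1-\lambda(w))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $0<\eps<1$, $\|T\|=1$ and $(f,\mu)\in\Pi(C(K))$ be such that $\mu(Tf)\geq1-\eps^3/4$.

\emph{Step 1. The function.} Define $f_0,w\in C(K)$ by
$$
f_0:=\max\Big\{-1,\min\Big\{1,\frac{f}{1-\eps}\Big\}\Big\},
\qquad f=(1-\eps)f_0+\eps w.
$$
On $\{|f|\leq1-\eps\}$ we have $w=0$. Elsewhere $f_0=\sign f$ and $w=f_0\cdot(|f|-1+\eps)/\eps$. Thus $f_0,w\in B_{C(K)}$, $f_0w=|w|$ and $\|f-f_0\|=\eps\|w-f_0\|\leq\eps$. Both $\mu$ and $\mu\circ T$ are at most~$1$ on~$B_{C(K)}$, so applying them to the convex combination above gives
\begin{equation}\label{eq:convex}
\mu(f_0)=\mu(w)=1\quad\text{and}\quad\mu(Tw)\geq1-\eps^2/4.
\end{equation}

\emph{Step 2. The functional.} Consider the non-negative continuous function
$$
s:=\frac{2}{\eps}\,(1-w\cdot Tw)
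$$
and the closed set $D:=\{s\leq1\}$. By \eqref{eq:polar} and~\eqref{eq:convex} we have $\mu=w|\mu|$ and
$$
|\mu|(K\setminus D)\leq\int_K s\,{\rm d}|\mu|=\frac{2}{\eps}\,(1-\mu(Tw))\leq\frac{\eps}{2}.
$$
Hence $\mu_0:=\mathbf{1}_D\,\mu/|\mu|(D)$ has norm one and $\|\mu-\mu_0\|=2|\mu|(K\setminus D)\leq\eps$. Also $f_0\mu=|\mu|$ by~\eqref{eq:polar}, so $\mu_0(f_0)=1$ and $(f_0,\mu_0)\in\Pi(C(K))$.

\emph{Step 3. The operator.} Let $F(t):=f_0(t)\,T^*(\delta_t)$. The map $t\mapsto wF(t)\in B_{\M}$ is $\omega^*$-continuous, so we can choose compensations $G(t)$ of the measures $wF(t)$ depending $\omega^*$-continuously on~$t$. By Lemma~\ref{lem:norming}, the $\omega^*$-continuous map $R(t):=f_0G(t)+(1-G(t)(K))\mu$ satisfies
\begin{equation}\label{eq:R}
R(t)\in\pi_2(f_0)\quad\text{and}\quad
\|R(t)-F(t)\|\leq2\big(1-\la F(t),w\ra\big)\qquad(t\in K).
\end{equation}
Put $g:=\max\{0,\min\{1,2-s\}\}$ and define $T_0\in\mathfrak{L}(C(K))$ by
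$$
T_0h(t):=(1-g(t))\,Th(t)+g(t)f_0(t)\,\la R(t),h\ra.
$$
Then $\|T_0\|\leq1$. On $D$ we have $g=1$ and so $T_0f_0=f_0$ there. It follows that $\mu_0(T_0f_0)=\mu_0(f_0)=1$, and in particular $\nu(T_0)=1$.

It remains to estimate $(T_0-T)^*(\delta_t)$, which vanishes if $g(t)=0$. If $g(t)>0$, then $s(t)<2$ and so $w(t)Tw(t)>0$. Thus $f_0(t)=\sign w(t)=\pm1$ and $\la F(t),w\ra=|Tw(t)|\geq w(t)Tw(t)$. Now \eqref{eq:R} yields
$$
\|(T_0-T)^*(\delta_t)\|=g(t)\,\|R(t)-F(t)\|\leq(2-s(t))\,\eps\,s(t)\leq\eps.
$$
Hence $\|T_0-T\|\leq\eps$, as required.
\end{proof}

The modulus cannot be improved.

\begin{pro}\label{pro:sharp}
If $K$ has at least three points and $C(K)$ has the BPB property for numerical radius with modulus~$\delta$, then $\delta(\eps)\leq\eps^3/4$ for all $0<\eps<1$.
\end{pro}

\begin{proof}
Otherwise there are $0<\eps<r<1$ with $r^3/4\leq\delta(\eps)$. Take distinct points $t_1,t_2,t_3$ and continuous functions $f,u\colon K\to[0,1]$ with $f(t_1)=f(t_2)=1$, $f(t_3)=1-r$, $u(t_1)=0$ and $u(t_2)=r/2$. Set
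$$
Th:=h(t_1)(1-u)+h(t_3)u,\qquad
\mu:=\Big(1-\frac r2\Big)\delta_{t_1}+\frac r2\,\delta_{t_2}.
$$
Then $\|T\|=1$, $(f,\mu)\in\Pi(C(K))$ and $\mu(Tf)=\mu(1-ru)=1-r^3/4$. Let $T_0$ and $(f_0,\mu_0)$ be given by Definition~\ref{defi:BPB}.

If $\lambda,\lambda_0\in S_{\M}$ and $\lambda_0(\{t\})=0$, then $\|\lambda-\lambda_0\|\geq2|\lambda(\{t\})|$, as one sees by splitting $K$ into $\{t\}$ and its complement. Since $\|\mu-\mu_0\|<r$, this shows that $\mu_0(\{t_2\})\neq0$. So $|T_0f_0(t_2)|=1$ by~\eqref{eq:polar}. By \eqref{eq:polar} again, $T_0^*(\delta_{t_2})$ has norm one and is concentrated on $\{|f_0|=1\}$. This set misses~$t_3$, because $|f_0(t_3)|\leq1-r+\eps<1$. But $T^*(\delta_{t_2})$ is a probability with mass $r/2$ at~$t_3$. Hence $\nu(T-T_0)=\|T-T_0\|\geq r>\eps$, a contradiction.
\end{proof}

\section{Compensation functions for metric compacta}\label{section3}

We now prove \cite[Theorem~3.2 and Corollary~3.3]{AGR}.

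\begin{defi}
A \emph{compensation function} for a compact space~$K$ is an $\omega^*$-$\omega^*$-continuous map $\xi\colon\M\to\M$ which sends each measure to one of its compensations.
\end{defi}

\begin{theo}\label{theo:metric}
If $(K,d)$ is a compact metric space, then there is a compensation function for~$K$.
\end{theo}

\begin{cor}\label{cor:metric}
For every metrizable compact space~$K$, the space $C(K)$ has the BPB property for numerical radius with modulus $\eps^3/4$.
\end{cor}

\begin{proof}
A compensation function $\xi$ satisfies $\|\xi(\mu)\|\leq\|\mu\|$. So we can take $G:=\xi\circ F$ in Definition~\ref{defi:compensation}, and Theorem~\ref{theo:main} applies.
\end{proof}

\subsection{Construction}

For each $n\geq1$ choose continuous functions $h_{n,1},\dots,h_{n,k_n}\colon K\to[0,1]$ with sum~$1$ such that every set $\{h_{n,i}>0\}$ has diameter at most~$1/n$. Let $\Sigma_n$ be the set of all sequences $\sigma=(i_1,\dots,i_n)$ with $1\leq i_j\leq k_j$, and let $\Sigma_0:=\{\emptyset\}$. We write $\sigma i$ for the sequence $\sigma$ followed by $i\in\{1,\dots,k_{n+1}\}$. Put
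$$
\varphi_\emptyset:=1,\qquad
\varphi_\sigma:=h_{1,i_1}\cdots h_{n,i_n},\qquad
m_\sigma(\mu):=\max\{\mu(\varphi_\sigma),0\}\quad(\mu\in\M).
$$
Since $\varphi_\sigma=\sum_i\varphi_{\sigma i}$, we have $\sum_{\sigma\in\Sigma_n}\varphi_\sigma=1$ and $m_\sigma\leq\sum_i m_{\sigma i}$.

We regard $m_\sigma$ as the capacity of the node~$\sigma$. The root starts full, and each node passes its mass to its successors, filling them in order. That is, we define functions $a_\sigma\colon\M\to\mathbb{R}$ recursively by
\begin{equation}\label{eq:greedy}
a_\emptyset:=m_\emptyset,\qquad
a_{\sigma i}:=\min\Big\{m_{\sigma i},\ a_\sigma-\sum_{j<i}a_{\sigma j}\Big\}.
\end{equation}

\begin{lem}\label{lem:greedy}
Each $a_\sigma$ is $\omega^*$-continuous, $0\leq a_\sigma\leq m_\sigma$ and $a_\sigma=\sum_i a_{\sigma i}$.
\end{lem}

\begin{proof}
Continuity and the bound $a_\sigma\leq m_\sigma$ are clear from~\eqref{eq:greedy}. Suppose that $a_\sigma\geq0$, as is the case for $\sigma=\emptyset$. Induction on~$i$ gives
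$$
\sum_{j\leq i}a_{\sigma j}=\min\Big\{a_\sigma,\ \sum_{j\leq i}m_{\sigma j}\Big\}\qquad(i\geq0).
$$
The right-hand side is non-decreasing in~$i$, so every $a_{\sigma i}$ is non-negative. For the last~$i$ it equals~$a_\sigma$, because $a_\sigma\leq m_\sigma\leq\sum_jm_{\sigma j}$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{theo:metric}]
Pick $x_\sigma\in K$ with $\varphi_\sigma(x_\sigma)>0$. If $\varphi_\sigma=0$, then $a_\sigma=0$ and we let $x_\sigma$ be arbitrary. By Lemma~\ref{lem:greedy},
$$
\xi_n(\mu):=\sum_{\sigma\in\Sigma_n}a_\sigma(\mu)\,\delta_{x_\sigma}
$$
is a positive measure of mass $\max\{\mu(K),0\}$, and $\xi_n$ is $\omega^*$-$\omega^*$-continuous.

Fix $g\in C(K)$ and let $\osc_n(g):=\sup\{|g(x)-g(y)|\colon d(x,y)\leq1/n\}$, which tends to~$0$. Let $p\geq n\geq1$. If $\tau\in\Sigma_p$ extends $\sigma\in\Sigma_n$ and $\varphi_\tau\neq0$, then both $x_\tau$ and $x_\sigma$ lie in $\{\varphi_\sigma>0\}$, so $d(x_\tau,x_\sigma)\leq1/n$. Since $a_\sigma$ is the sum of the $a_\tau$ over all such~$\tau$, we get
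$$
|\la\xi_p(\mu)-\xi_n(\mu),g\ra|\leq\osc_n(g)\max\{\mu(K),0\}.
$$
Thus $\la\xi(\mu),g\ra:=\lim_n\la\xi_n(\mu),g\ra$ exists and defines a positive measure $\xi(\mu)$ of mass $\max\{\mu(K),0\}$. For each~$g$ the convergence is uniform on the $\omega^*$-open sets $\{\mu\colon\mu(K)<c\}$, $c>0$, which cover~$\M$. Hence $\xi$ is $\omega^*$-$\omega^*$-continuous.

Finally, let $g\geq0$. We have $a_\sigma(\mu)\leq m_\sigma(\mu)\leq\mu^+(\varphi_\sigma)$ and $g(x_\sigma)\varphi_\sigma\leq(g+\osc_n(g))\varphi_\sigma$ for $\sigma\in\Sigma_n$. Therefore
$$
\la\xi_n(\mu),g\ra\leq\sum_{\sigma\in\Sigma_n}g(x_\sigma)\,\mu^+(\varphi_\sigma)
\leq\mu^+(g)+\osc_n(g)\,\mu^+(K).
$$
Letting $n\to\infty$ we obtain $\xi(\mu)\leq\mu^+$, so $\xi(\mu)$ is a compensation of~$\mu$.
\end{proof}

\section{Non-metrizable compacta}\label{section4}

In the proof of Theorem~\ref{theo:main}, local compensation served only to produce an $\omega^*$-continuous map~$R$ satisfying~\eqref{eq:R}. Such a map can also come from Gleason's theorem~\cite{Gle}: every continuous map from a compact space onto an extremally disconnected compact space has a continuous right inverse. For $K=\beta\mathbb{N}$ this recovers the result of~\cite{KLMR} on~$\ell_\infty$, with the optimal modulus. See~\cite{ADLM} for a related result on the operator norm.

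\begin{pro}
If $K$ is an extremally disconnected compact space, then $C(K)$ has the BPB property for numerical radius with modulus $\eps^3/4$.
\end{pro}

\begin{proof}
Take $f_0$, $w$ and $F$ as in the proof of Theorem~\ref{theo:main}, and give $\pi_2(f_0)$ the $\omega^*$-topology. Since the norm is $\omega^*$-lower semicontinuous, the set
$$
Z:=\big\{(t,\rho)\in K\times\pi_2(f_0)\colon\|\rho-F(t)\|\leq2(1-\la F(t),w\ra)\big\}
$$
is compact. Every measure has a compensation, namely a suitable scalar multiple of its positive part. So $Z$ projects onto~$K$ by Lemma~\ref{lem:norming}. A continuous right inverse $t\mapsto(t,R(t))$ of this projection satisfies~\eqref{eq:R}, and the rest of the proof of Theorem~\ref{theo:main} is unchanged.
\end{proof}

\subsection{Open problems}

The arguments above leave the following questions unanswered. The first one was raised in~\cite{AGR}.
\begin{enumerate}
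\item[(a)] Is there a compact space $K$ for which $C(K)$ fails the BPB property for numerical radius?
\item[(b)] If $C(K)$ has this property, is $\eps^3/4$ always a modulus for it?
\end{enumerate}

\end{document}
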